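\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IQ}{{\mathbb Q}}

\newcommand{\kc}{{\cal C}}
\newcommand{\kh}{{\cal H}}
\newcommand{\kj}{{\cal J}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A short proof of Huybrechts' projectivity criterion}

\bigskip

\bigskip

A compact hyperk\"ahler manifold that carries a line bundle of positive
Beauville--Bogomolov square is projective. Huybrechts' proof of this
criterion \cite[Thm.\ 2]{Erratum} rests on the Demailly--P\u{a}un theorem
\cite{DP}, on a limit of positive currents, and on the results of
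Bonavero \cite{Bonavero} and Ji--Shiffman \cite{JS}. The proof in this
note needs none of these. Its inputs are classical: Yau's theorem, local
deformation theory, Kodaira vanishing, semicontinuity, and Moishezon's
theorem. We show that the class of the line bundle becomes a K\"ahler
class after a deformation of the hyperk\"ahler structure. The key
observation is that this property passes from two orthogonal rational
classes to the plane they span (Cor.\ \ref{plane}). Linear algebra then
finishes the proof.

\bigskip

\bigskip

\centerline{\bf The projectivity criterion}
\centerline{\bf via rotation of complex structures}

\bigskip

\noindent
{\bf 1.} Throughout, $X$ is a compact hyperk\"ahler manifold of dimension
$2n$, i.e.\ a simply connected compact K\"ahler manifold whose holomorphic
two-forms are the multiples of one everywhere non-degenerate form
$\sigma$. We begin with standard facts from \cite{Beauville}. They are
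collected in \cite[1.2--1.4, 1.9]{Basic} and do not depend on the
criterion.

The Beauville--Bogomolov form $q=q_X$ on $H^2(X,\IR)$ is integral, has
signature $(3,b_2-3)$, is invariant under deformations, and is positive on
K\"ahler classes. Orthogonality will always refer to $q$, and a class
$\alpha$ is called {\it positive} if $q(\alpha)>0$. The space
$H^{1,1}(X,\IR)$ is the orthogonal complement of the plane $P(X)$ spanned
by the classes of ${\rm Re}\,\sigma$ and ${\rm Im}\,\sigma$.

Let $M$ be the smooth manifold underlying $X$. A {\it hyperk\"ahler
structure} $h=(g,I,J,K)$ on $M$ consists of a metric with holonomy
${\rm Sp}(n)$ and parallel orthogonal complex structures with $IJ=K$. For
each $\lambda=aI+bJ+cK$ with $a^2+b^2+c^2=1$, the manifold $(M,\lambda)$
is compact hyperk\"ahler, with K\"ahler form
$\omega_\lambda=g(\lambda\,\cdot\,,\cdot\,)$. The classes
$[\omega_I],[\omega_J],[\omega_K]$ are pairwise orthogonal and have the
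same positive square. If $F_h$ denotes their span, then $F_h^\perp$ is
negative definite and $P(M,\lambda)=F_h\cap[\omega_\lambda]^\perp$. By
Yau's theorem \cite{Yau}, each K\"ahler class on a compact hyperk\"ahler
manifold $(M,I)$ contains a unique Ricci-flat K\"ahler metric $g$. It is
part of a hyperk\"ahler structure $(g,I,J,K)$, and $\omega_J+i\omega_K$ is
a holomorphic two-form on $(M,I)$.

Fix a hyperk\"ahler structure $h_0=(g_0,I_0,J_0,K_0)$ with $X=(M,I_0)$.
Let $\kh$ be its path component in the space of hyperk\"ahler structures
on $M$. Here and below, spaces of tensors carry the $C^\infty$-topology.
All complex structures $\lambda$ coming from $\kh$ are deformations of
$I_0$, so they define the same form $q$ on $H^2(M,\IR)$.

Given $h\in\kh$ and a positive class $\alpha$, write
$\alpha=\alpha^++\alpha^-$ with $\alpha^+\in F_h$ and
$\alpha^-\in F_h^\perp$. Then $q(\alpha^+)\geq q(\alpha)>0$, so there is
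exactly one $\lambda$ for which $[\omega_\lambda]$ is a positive multiple
of $\alpha^+$. We put
$$X(h,\alpha):=(M,\lambda)\qquad\mbox{and}\qquad
\delta_h(\alpha):=-\frac{q(\alpha^-)}{q(\alpha)}\geq0.$$
Both $\lambda$ and $\delta_h(\alpha)$ are continuous in $(h,\alpha)$, and
neither changes when $\alpha$ is multiplied by a positive number. Moreover,
\begin{equation}\label{period}
P(X(h,\alpha))=F_h\cap\alpha^\perp.
\end{equation}
In particular, $\alpha$ has type $(1,1)$ on $X(h,\alpha)$. We need two
simple statements about these manifolds.

\bigskip

(A) {\it For every $h\in\kh$ there is an $\varepsilon_h>0$ such that each
positive class $\alpha$ with $\delta_h(\alpha)<\varepsilon_h$ is a
K\"ahler class on $X(h,\alpha)$.}

\bigskip

Indeed, scale $\alpha$ so that $\alpha^+=[\omega_\lambda]$. Then
$q(\alpha)\leq q([\omega_I])$. The class $\alpha^-$ has type $(1,1)$ on
$(M,\lambda)$, and hence so does its $g$-harmonic representative $\eta$.
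All norms on $F_h^\perp$ are equivalent, so
$$\sup_M|\eta|_g^2\leq-C\,q(\alpha^-)\leq
C\,q([\omega_I])\,\delta_h(\alpha)$$
with $C$ depending only on $h$. Thus $\omega_\lambda+\eta$ is a K\"ahler
form as soon as $\delta_h(\alpha)$ is below a bound depending only on $h$.

\bigskip

(B) {\it If $\kappa$ is a K\"ahler class on $X(h,\alpha)$, then
$F_{h'}=(F_h\cap\alpha^\perp)\oplus\IR\kappa$ for some $h'\in\kh$.}

\bigskip

This is Yau's theorem with a parameter. As ${\rm SO}(3)$ is connected, we
may rotate $(I,J,K)$ and assume $X(h,\alpha)=(M,I)$. For $s\in[0,1]$ let
$\omega_s$ be the Ricci-flat K\"ahler form on $(M,I)$ in the class
$(1-s)[\omega_I]+s\kappa$. It is the unique K\"ahler form in this class
for which $\omega_s^{2n}/\omega_I^{2n}$ is constant. The linearization of
this equation in the K\"ahler potential is a non-zero multiple of the
Laplacian, which is invertible on functions of mean zero. By the implicit
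function theorem, $\omega_s$ is therefore continuous in $s$. Complete
$(I,\omega_s)$ to the hyperk\"ahler structure whose holomorphic two-form is
$c_s(\omega_J+i\omega_K)$ with $c_s>0$. The pointwise norm of that form
depends only on $n$, so $c_s$ is continuous as well. We obtain a path
starting at $h$, and by (\ref{period}) its end point $h'$ is as required.

\bigskip

\bigskip

\noindent
{\bf 2.} For $0\ne\ell\in H^2(M,\IZ)$ let $\kj_\ell$ be the space of
complex structures $I$ such that $(M,I)$ is a compact hyperk\"ahler
manifold on which $\ell$ has type $(1,1)$. For $I\in\kj_\ell$ there is a
unique line bundle $L_I$ on $(M,I)$ with first Chern class $\ell$. The
Kuranishi space of $(M,I)$ is smooth, the locus ${\rm Def}(I,\ell)$ in it
where $\ell$ stays of type $(1,1)$ is a smooth hypersurface, and $L_I$
extends to a line bundle on the family over ${\rm Def}(I,\ell)$ (see
\cite{Beauville} and \cite[1.12, 1.14, 1.16]{Basic}). Together with
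Kuranishi's completeness theorem \cite{Kuranishi} this says:

\bigskip

(C) {\it Let $I\in\kj_\ell$ and let $S\subset{\rm Def}(I,\ell)$ be any
sufficiently small ball around the base point. The holomorphic family of
manifolds with line bundles over $S$ has fibres $((M,I_t),L_{I_t})$, where
$t\mapsto I_t\in\kj_\ell$ is continuous. Every $I'\in\kj_\ell$ close
enough to $I$ is carried to some $I_t$, $t\in S$, by a diffeomorphism
isotopic to the identity.}

\bigskip

For such a family the sets $\{t\in S~|~h^0(L_{I_t}^k)\geq r\}$ are closed
analytic, by the semicontinuity theorem \cite[Ch.\ 10, \S5]{GR}. We also
use Moishezon's theorem, in the following form (cf.\
\cite[Sect.\ 2.2]{MM}). A line bundle $L$ on a compact complex manifold of
dimension $d$ is {\it big} if $\limsup_k h^0(L^k)/k^d>0$.

\begin{theorem}\label{moi}\cite{Moishezon}---
A compact K\"ahler manifold with a big line bundle is projective.
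\end{theorem}

The rest of the proof is a study of the set
$$V:=\bigcup_{h\in\kh}F_h\setminus\{0\}\subset H^2(M,\IR).$$
All its elements are positive classes.

\begin{proposition}\label{big}---
Let $\ell\in V$ be a rational class. Then $X(h,\ell)$ is projective for
every $h\in\kh$. If $\ell$ is integral, the line bundle on $X(h,\ell)$
with class $\ell$ is big.
\end{proposition}

\prf After scaling we may assume that $\ell$ is integral. Choose
$h_1\in\kh$ with $\ell\in F_{h_1}$ and write $X(h_1,\ell)=(M,\lambda)$.
Then $\ell$ is a K\"ahler class on $(M,\lambda)$, so $L_\lambda$ is ample.
Hence $p(k):=\chi(L_\lambda^k)$ is a polynomial of degree $2n$ with
positive leading coefficient. Consider
$$Z:=\{I\in\kj_\ell~|~h^0(L_I^k)\geq p(k)\mbox{ for all }k\geq1\}$$
and its interior $Z^\circ$ in $\kj_\ell$. Both sets are invariant under
diffeomorphisms isotopic to the identity.

First, $\lambda\in Z^\circ$. To see this, apply (C) to $\lambda$, with $S$
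so small that all $L_{I_t}$ are ample. The canonical bundles are trivial,
so Kodaira vanishing gives $h^0(L_{I_t}^k)=\chi(L_{I_t}^k)=p(k)$ for
$k\geq1$. Thus $Z$ contains all $I_t$, and hence a neighbourhood of
$\lambda$.

Second, $Z^\circ$ is closed in $\kj_\ell$. Apply (C) to a point $I$ in its
closure. The open set $\{t\in S~|~I_t\in Z^\circ\}$ is then non-empty. For
each $k\geq1$ it is contained in the closed analytic set
$\{t\in S~|~h^0(L_{I_t}^k)\geq p(k)\}$, which must therefore be the whole
ball $S$. Again $Z$ contains all $I_t$, and hence a neighbourhood of $I$.

Now $h\mapsto X(h,\ell)$ is a continuous map from the connected space
$\kh$ to $\kj_\ell$, and its image meets the open and closed set
$Z^\circ$. So the image lies in $Z^\circ$. This proves bigness, and
Thm.\ \ref{moi} gives projectivity.\qed

\bigskip

On a projective manifold of Picard number one, every non-zero rational
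$(1,1)$-class is K\"ahler up to sign. In this way the proposition produces
new elements of $V$.

\begin{corollary}\label{plane}---
If $\ell,m\in V$ are rational and orthogonal, then $V$ contains every
non-zero class in the real plane $\langle\ell,m\rangle$.
\end{corollary}

\prf Choose $h\in\kh$ with $m\in F_h$. The space
$E:=\langle\ell,m\rangle^\perp$ has codimension two, so there is a
non-zero $x_0\in F_h\cap E$. It is positive and $\delta_h(x_0)=0$. For
each of the countably many rational classes
$\beta\notin\langle\ell,m\rangle=E^\perp$, the subspace $E\cap\beta^\perp$
of $E$ is proper. Pick $x\in E$ outside all these subspaces, and so close
to $x_0$ that $x$ is positive and $\delta_h(x)<\varepsilon_h$. By (A) and
(B) there is an $h'\in\kh$ with
$$F_{h'}=(F_h\cap x^\perp)\oplus\IR x.$$
This space contains $m$ and $x$, and both are orthogonal to $\ell$. So by
(\ref{period}) the manifold $Y:=X(h',\ell)$ has $P(Y)=\langle m,x\rangle$.

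A rational $(1,1)$-class on $Y$ is orthogonal to $x$ and thus lies in
$\langle\ell,m\rangle$. It is also orthogonal to $m$, so it is a multiple
of $\ell$. But $Y$ is projective by Prop.\ \ref{big}. Hence a non-zero
multiple of $\ell$ is a K\"ahler class on $Y$. Using (B) once more, we
find $h''\in\kh$ with $F_{h''}=\langle m,x\rangle\oplus\IR\ell$, and this
space contains $\langle\ell,m\rangle$.\qed

\bigskip

\bigskip

\noindent
{\bf 3.} By (A) and (B), the set $V$ contains the positive classes for
which $\delta_{h_0}$ is small. The corollary allows us to double the bound
on $\delta_{h_0}$ as often as we like, as long as the classes are rational.

\begin{proposition}\label{all}---
Every positive rational class belongs to $V$.
\end{proposition}

\prf Write $F$, $\delta$, $\varepsilon$ for $F_{h_0}$, $\delta_{h_0}$,
$\varepsilon_{h_0}$. We show by induction on $k\geq0$ that $V$ contains
every positive rational class $\alpha$ with
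$\delta(\alpha)<2^k\varepsilon$. For $k=0$ this follows from (A) and (B).

Let $\alpha$ be positive and rational with
$\delta(\alpha)<2^{k+1}\varepsilon$. For a positive class
$u\in\alpha^\perp$ set
$$\ell:=\alpha+u,\qquad m:=\alpha-\frac{q(\alpha)}{q(u)}\,u.$$
These classes are positive, $q(\ell,m)=q(\alpha)-q(\alpha)=0$, and
$\alpha\in\langle\ell,m\rangle$.

The positive plane $F\cap\alpha^\perp$ contains a class $u_0$ with
$q(u_0)=q(\alpha)$. For $u=u_0$ the classes $\ell$ and $m$ are
$\alpha\pm u_0$. They have square $2q(\alpha)$ and the same component in
$F^\perp$ as $\alpha$. Therefore
$$\delta(\alpha\pm u_0)=\delta(\alpha)/2<2^k\varepsilon.$$
Since $\alpha^\perp$ is defined over $\IQ$, we can take $u\in\alpha^\perp$
rational and so close to $u_0$ that $u$ is positive and
$\delta(\ell),\delta(m)<2^k\varepsilon$. Then $\ell$ and $m$ are rational,
and they lie in $V$ by the induction hypothesis. Cor.\ \ref{plane} yields
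$\alpha\in V$.\qed

\bigskip

The two propositions together give the criterion.

\begin{theorem}\label{main}---
A compact hyperk\"ahler manifold $X$ is projective precisely when
$q_X(c_1(L))>0$ for some line bundle $L$ on $X$. For any such $L$, either
$L$ or its dual is big.
\end{theorem}

\prf The condition is necessary, because the class of an ample line bundle
is K\"ahler and hence positive. Suppose now that $\ell=c_1(L)$ is
positive. As $\ell$ is orthogonal to $P(X)$, its component in $F_{h_0}$ is
a non-zero multiple of $[\omega_{I_0}]$. Replacing $L$ by its dual if
necessary, we make this multiple positive. Then $X=X(h_0,\ell)$. By
Prop.\ \ref{all} we have $\ell\in V$, so Prop.\ \ref{big} shows that $L$
is big and $X$ is projective.\qed

\bigskip

\bigskip

\noindent
{\bf 4.} The argument of \cite{Erratum} runs in a different order. There
the Demailly--P\u{a}un theorem and results of Fujiki first show that the
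K\"ahler cone of a very general deformation equals its positive cone. That
equality is neither used nor reproved here. One then deduces that the
positive cone $\kc_X$, i.e.\ the component of the set of positive
$(1,1)$-classes containing the K\"ahler cone, lies in the interior of the
pseudo-effective cone \cite[Prop.\ 1]{Erratum}. The criterion comes last.
Its extensions to orbifolds by Menet \cite{Menet} and to singular
symplectic varieties by Bakker and Lehn \cite{BL} also pass through
positive currents. We know of no earlier proof, valid in all dimensions,
that is independent of \cite{DP}.

The statement on $\kc_X$ can be recovered afterwards by the limit argument
of \cite{Erratum}. Approximate $\alpha\in\kc_X$ by positive rational
classes $\alpha_i$. The complex structures $\lambda_i$ of
$X(h_0,\alpha_i)$ converge to $I_0$. By Props.\ \ref{big} and \ref{all},
$\alpha_i$ is the class of an effective $\IQ$-divisor on $(M,\lambda_i)$.
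Up to a fixed factor its $g_0$-mass is
$\int_M\alpha_i\,\omega_{\lambda_i}^{2n-1}$, which stays bounded. A
subsequence of these divisors thus converges weakly to a closed positive
$(1,1)$-current on $X$ with class $\alpha$. So the open cone $\kc_X$
consists of pseudo-effective classes.

\bigskip

\noindent
{\bf 5.} Several ingredients above are borrowed. Alternating between Yau's
theorem and a rotation of the complex structure is the method used by
Todorov \cite{Todorov}, Looijenga \cite{Looijenga} and Siu \cite{Siu} for
the surjectivity of the period map of K3 surfaces. Changing the K\"ahler
class at points with small Picard group, where the K\"ahler cone is under
control, is also standard. See \cite[Sect.\ 8]{Basic} and the account of
Verbitsky's Torelli theorem in \cite{Bourbaki}, where this control is
itself derived from the projectivity criterion. Kodaira vanishing and
semicontinuity are the usual way to carry sections from ample fibres to
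special ones; compare \cite[Sect.\ 4]{Basic}.

The statement of Prop.\ \ref{all} is known too. Amerik and Verbitsky
\cite{AV} determine all the spaces $F_h$ and show that $V$ contains every
positive real class. Their proof uses the global Torelli theorem and the
description of the K\"ahler cone, so it depends on the criterion. The
contribution of this note is the direct proof of Cor.\ \ref{plane} and the
doubling argument, which reverse that dependence.

\bigskip

\end{document}
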